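\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}

\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\Om}{\Omega}
\newcommand{\topbot}{{\mathrlap{\top}\bot}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\tar}{\mathrm{tar}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of Grayson's relative exact sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grayson described the relative $K$-groups of an exact functor by generators and relations and showed algebraically that they fit into a long exact sequence. In this paper I give a simpler proof. It rests on one criterion for a generator to vanish, which, applied to three functors, yields exactness at the three places where it must be checked. The argument uses only direct sums, mapping cones and filtration by degree, and it works for arbitrary exact categories.
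\end{abstract}

\subjclass[2020]{19D99}
\keywords{relative algebraic K-theory, binary complexes, generators and relations}
\maketitle

\section*{Introduction}

The paper \cite{Gr16} attaches to an exact functor $F:\cM\to\cN$ a group $K_0\Om[F]$, presented in terms of the binary complexes of \cite{Gr12}. Its main theorem is the exactness of a sequence
\[
K_1\cM\to K_1\cN\to K_0\Om[F]\to K_0\cM\to K_0\cN ,
\]
from which a long exact sequence follows formally. Sequences of this kind, under splitting and cofinality hypotheses, go back to Heller \cite{He} and Bass \cite[VII.5]{Ba}. Turner \cite{Tu} has identified Grayson's relative groups with those of homotopy theory, and K\"ock and Turner \cite{KT} have equipped them with exterior power operations. Both papers take Grayson's theorem as input, and I know of no proof of it other than the original one.

That proof uses Swan's criterion for equality in a Grothendieck group and a relative version of it \cite[Sections 4 and 7]{Gr16}, a result on Euler characteristics from \cite{Gr12}, and a calculus of automorphisms, elementary matrices and permuted differentials in $K_1$ \cite[Section 8]{Gr16}. The hardest step, exactness at $K_1\cN$, ends in a computation with signed permutation matrices on binary complexes of complexes \cite[Section 9]{Gr16}.

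This paper needs none of these tools. A generator of $K_0\Om[F]$ consists of two complexes of $\cM$, a binary complex of $\cN$, and two quasi-isomorphisms comparing them. If the two complexes have the same underlying graded object, then the cones of the quasi-isomorphisms define an element of $K_1\cN$, which we call the torsion. Proposition \ref{criterion} says that a generator vanishes exactly when, after a negligible summand is added, it has this form with torsion coming from $K_1\cM$. We never have to unwind a relation or to show that torsion is independent of choices. It suffices that the objects so described are closed under cones and that every object is a summand of one of them. Applying the criterion to $\cN\to0$, to $\cM\to 0$ and to $F$ gives exactness at $K_0\cM$, at $K_0\Om[F]$ and at $K_1\cN$, respectively.

The device of dividing by a cofinal class closed under cones is borrowed from Thomason's classification of dense triangulated subcategories \cite[Section 2]{Th}. From \cite[Section 6]{Gr16} I take the arguments by naive filtration, the cone of a pair of chain maps, and Lemmas \ref{cones}(4) and \ref{torsion}(3). The last two steps of Section \ref{proof} follow the outline of \cite[Lemmas 5.1 and 6.3]{Gr16}. Everything borrowed for the proof is proved again here. The new ingredient is the criterion, with its use at all three places.

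\section{Basic constructions}

Exact categories are essentially small, and complexes are bounded and $\mathbb Z$-graded, with differentials of degree $-1$. The suspension $\Sigma P$ of a complex $(P,d)$ has $(\Sigma P)_j=P_{j-1}$ and differential $-d$. The cone of a chain map $f:P\to P'$ is $P'\oplus\Sigma P$ with differential $\begin{psmallmatrix}d'&f\\0&-d\end{psmallmatrix}$. The \emph{naive filtration} of a complex is its filtration by the subcomplexes of terms of degree at most $j$. We suppress the canonical isomorphisms by which exact functors commute with direct sums.

A complex is \emph{acyclic} if it is spliced together from short exact sequences, and a chain map is a \emph{quasi-isomorphism} if its cone is acyclic. Isomorphisms are quasi-isomorphisms, and an extension of acyclic complexes is acyclic. To see the latter, realize the exact category as a full extension-closed subcategory of an abelian category, with the induced exact sequences \cite[Theorem A.1]{Bu}. The middle complex is then exact, and its cycles are extensions of the cycles of the outer two.

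A \emph{binary complex} $N=(N,d,d')$ of $\cN$ is a bounded graded object with two differentials. A map of binary complexes is a single graded map commuting with both. Write $B\cN$ for the exact category of binary complexes and $C^2\cN$ for that of pairs of complexes, and put $\topbot N=((N,d),(N,d'))\in C^2\cN$. A pair or a binary complex is \emph{acyclic} if both of its complexes are, and \emph{diagonal} if they are equal.

\begin{definition}[{\cite[Section 1]{Gr16}}]
Let $F:\cM\to\cN$ be an exact functor. An object of $B[F]$ is a triple $X=(M,N,u)$, with \emph{source} $X_\src=M\in C^2\cM$, \emph{target} $X_\tar=N\in B\cN$, and \emph{comparison map} a pair of quasi-isomorphisms $u:FM\to\topbot N$. A map $f$ consists of maps $f_\src$ in $C^2\cM$ and $f_\tar$ in $B\cN$ commuting with the comparison maps. A sequence is exact if it is exact on sources and on targets. A map $f$ lies in $p$ if $f_\src$ is a pair of quasi-isomorphisms and $f_\tar$ is an isomorphism. The object $X$ is \emph{diagonal} if $M$ and $N$ are diagonal and the two components of $u$ are equal.

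The abelian group $K_0\Om[F]$ has a generator $[X]$ for each $X\in B[F]$, and the following relations.
\begin{itemize}
\item[(R1)] $[X]=[X']+[X'']$ if $0\to X'\to X\to X''\to0$ is exact.
\item[(R2)] $[X]=[X']$ if there is a map $X\to X'$ in $p$.
\item[(R3)] $[X]=0$ if $X$ is diagonal.
\end{itemize}
\end{definition}

We write $\tau$ for the operation that interchanges the two components of a pair, a binary complex or an object of $B[F]$.

The objects of $B[0\to\cN]$ are the acyclic binary complexes of $\cN$. As in \cite{Gr16}, we put $K_1\cN=K_0\Om[0\to\cN]$. The objects of $B[\cM\to0]$ are the pairs $M\in C^2\cM$.

The main result is \cite[Theorem 1.7]{Gr16}. It is stated there for exact categories that support long exact sequences, for which the definitions above are Grayson's. We will not need that hypothesis.

\begin{theorem}\label{main}
For every exact functor $F:\cM\to\cN$ between exact categories, the sequence
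\[
K_1\cM\xrightarrow{F}K_1\cN\xrightarrow{\iota}K_0\Om[F]\xrightarrow{\partial}K_0\Om[\cM\to0]\xrightarrow{F}K_0\Om[\cN\to0]
\]
is exact, where $\iota[N]=[(0,N,0)]$ and $\partial[(M,N,u)]=[M]$.
\end{theorem}

The proof occupies Sections \ref{sec-cones}--\ref{proof}.

\section{The long exact sequence}

We recall from \cite[Lemma 1.8 and Section 2]{Gr16} how the theorem gives a long exact sequence. Nothing in this section is used later.

The difference of the Euler characteristics of the two complexes in a pair defines a natural isomorphism $K_0\Om[\cM\to0]\cong K_0\cM$. Indeed, it has the section $[P]\mapsto[(P,0)]$, which is onto by the naive filtration, Lemma \ref{cones}(4), and the relation $[(0,P)]=-[(P,0)]$.

Let $C^qF$ and $B^qF$ be the functors that $F$ induces on acyclic complexes and on acyclic binary complexes. Given a functor $\Phi$ from arrows of exact categories to abelian groups, put
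\[
\Phi^+(F)=\coker\bigl(\Phi(C^qF)\to\Phi(B^qF)\bigr),
\]
where the map comes from the diagonal embedding. Forgetting the second differential splits that map, naturally in $\Phi$, so $\Phi\mapsto\Phi^+$ preserves exact sequences. Performing this operation $n$ times turns $K_0$ into Grayson's $K_n$ and $K_1$ into $K_{n+1}$. It turns $K_0\Om[F]$ into the group denoted $(K_0\Om)(\Om^n[F])$ in \cite{Gr16}. Splicing the resulting five-term sequences gives the following.

\begin{corollary}
There is a long exact sequence
\[
\cdots\to K_{n+1}\cN\to(K_0\Om)(\Om^n[F])\to K_n\cM\to K_n\cN\to\cdots\to K_0\cN .
\]
\end{corollary}

\section{Facts about mapping cones}\label{sec-cones}

A \emph{loose map} $f:N\to N'$ of binary complexes is a map $\topbot N\to\topbot N'$, that is, two chain maps that need not agree. The graded object underlying a cone does not depend on the map. Hence the two cones form a binary complex $\Cone f$, and there is an exact sequence in $B\cN$
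\begin{equation}\label{eq1}
0\to N'\to\Cone f\to\Sigma N\to0 .
\end{equation}

For $X=(M,N,u)\in B[F]$, let $c(X)$ be the acyclic pair $\Cone u$. A \emph{loose map} $f:X\to X'$ is defined like a map of $B[F]$, except that $f_\tar$ is allowed to be loose. Put
\[
\Cone f=(\Cone f_\src,\ \Cone f_\tar,\ u'\oplus\Sigma u).
\]
The cone of its comparison map is $N'\oplus\Sigma N\oplus\Sigma FM'\oplus\Sigma^2FM$. The first and third summands form the subcomplex $c(X')$, and changing the sign of the last summand identifies the quotient with $\Sigma c(X)$. So we have an exact sequence
\begin{equation}\label{eq2}
0\to c(X')\to c(\Cone f)\to\Sigma c(X)\to0 .
\end{equation}
Thus $\Cone f$ belongs to $B[F]$, where it fits into an exact sequence
\begin{equation}\label{eq3}
0\to X'\to\Cone f\to\Sigma X\to0 .
\end{equation}

\begin{definition}
An object $Y\in B[F]$ is \emph{acyclic} if its source and target are. It is \emph{negligible} if, in addition, $[Y_\tar]=0$ in $K_1\cN$.
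\end{definition}

For example, $(A,0,0)$ is negligible for every acyclic pair $A\in C^2\cM$.

\begin{lemma}\label{cones}
The following statements hold in $B[F]$.
\begin{enumerate}
\item If $0\to X'\to X\to X''\to0$ is exact, then the cone of the induced map $\Cone(X'\to X)\to X''$ is negligible.
\item The cone of a map in $p$ is negligible.
\item If $Y$ is acyclic, then $[Y]=\iota[Y_\tar]$. In particular, negligible objects have class $0$.
\item $[\Sigma X]=-[X]$. In particular, each element of $K_0\Om[F]$ is the class of an object.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The naive filtrations of the targets $N'$, $N$, $N''$ induce a finite filtration of the target of the cone by binary subcomplexes. Up to a sign, its $j$-th subquotient is the short exact sequence $N'_j\to N_j\to N''_j$, placed in degrees $j+2$, $j+1$, $j$. The differentials of $N'$, $N$, $N''$ do not contribute to it, so it is diagonal as well as acyclic. Hence every stage of the filtration is acyclic and has class $0$ in $K_1\cN$. The same filtration shows that the source is acyclic.

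(2) The source is acyclic by definition. The target is the cone of an isomorphism $N\to N'$, which is filtered as in (1) with the diagonal acyclic subquotients $N_j\xrightarrow{\cong}N'_j$.

(3) The map $(0,Y_\tar,0)\to Y$ that is the identity on targets lies in $p$.

(4) By (2) and (3) we have $[\Cone1_X]=0$. Now use \eqref{eq3}.
\end{proof}

For the functor $0\to\cN$, part (4) says that $[\Sigma N]=-[N]$ in $K_1\cN$. So negligible objects are closed under suspension, as well as under direct sum.

\section{Facts about torsion}

\begin{definition}
An object $X\in B[F]$ is \emph{balanced} if its source is $\topbot L$ for some $L\in B\cM$. We then write $X=(L,N,u)$. In this case $u$ is a loose map $FL\to N$, so $c(X)$ is an acyclic binary complex. The \emph{torsion} of $X$ is
\[
t(X)=[c(X)]\in K_1\cN .
\]
\end{definition}

If the two complexes in the source of an object have isomorphic underlying graded objects, then transport of structure makes the object isomorphic to a balanced one with the same target. We do not claim that $t$ is invariant under isomorphisms of $B[F]$.

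\begin{lemma}\label{torsion}
Let $X=(L,N,u)$ and $X'$ be balanced.
\begin{enumerate}
\item If $X$ is acyclic, then $t(X)=[N]-F[L]$.
\item The sum $X\oplus X'$ is balanced, with torsion $t(X)+t(X')$. The cone of any map $X\to X'$ is balanced, with torsion $t(X')-t(X)$.
\item $[X]=\iota\,t(X)$ in $K_0\Om[F]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply \eqref{eq1} to $u:FL\to N$.

(2) The statement about sums is clear. The source of the cone is the cone of a loose map of binary complexes, so it is binary. The maps in \eqref{eq2} are given by the same matrices in both components, so \eqref{eq2} is an exact sequence of acyclic binary complexes. This gives the formula.

(3) Let $E=(L,FL,1)$. The naive filtration of $L$ filters $E$ in $B[F]$. Each subquotient is concentrated in one degree, and so is diagonal. Hence $[E]=0$. The cone of the loose map $(1,u):E\to X$ has source $\Cone1_L$ and target $c(X)$, so it is acyclic. By \eqref{eq3} and Lemma \ref{cones}(3),(4),
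\[
[X]=[X]-[E]=[\Cone(1,u)]=\iota[c(X)].\qedhere
\]
\end{proof}

\begin{corollary}\label{iotaF}
The composite $\iota F:K_1\cM\to K_0\Om[F]$ is zero.
\end{corollary}

\begin{proof}
For acyclic $L\in B\cM$, the object $(L,0,0)$ is negligible, and it is balanced with torsion $-F[L]$. Apply Lemmas \ref{cones}(3) and \ref{torsion}(3).
\end{proof}

\section{Facts about the relative Grothendieck group}

\begin{definition}
An object $X\in B[F]$ is \emph{null} if $X\oplus Y\cong T$ for some negligible $Y$ and some balanced $T$ with $t(T)\in F(K_1\cM)$.
\end{definition}

\begin{lemma}\label{null}
Null objects have the following properties.
\begin{enumerate}
\item Diagonal objects and negligible objects are null.
\item Direct sums of null objects are null, and so are cones of maps between null objects.
\item For every $X\in B[F]$ there is an $X^*$ such that $X\oplus X^*$ is null.
\end{enumerate}
\end{lemma}

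\begin{proof}
(1) A diagonal object $X$ is balanced, and $t(X)=0$ because $c(X)$ is diagonal. If $Y=(M,N,u)$ is negligible, then so is $(\tau M,0,0)$. Their direct sum is isomorphic to an acyclic balanced object $(L,N,v)$, whose torsion is $-F[L]$ by Lemma \ref{torsion}(1).

(2) Choose $X\oplus Y\cong T$ and $X'\oplus Y'\cong T'$ as in the definition. Given $f:X\to X'$, let $g:T\to T'$ correspond to $f\oplus0$. Then
\[
(X\oplus X')\oplus(Y\oplus Y')\cong T\oplus T',\qquad
\Cone f\oplus(Y'\oplus\Sigma Y)\cong\Cone g,
\]
and Lemma \ref{torsion}(2) applies.

(3) The sum $X\oplus\tau X$ is isomorphic to a balanced object $T$. The balanced object $T\oplus(0,\Sigma c(T),0)$ has torsion $0$, so we may take $X^*=\tau X\oplus(0,\Sigma c(T),0)$.
\end{proof}

\begin{proposition}\label{criterion}
An object $X\in B[F]$ has class $0$ in $K_0\Om[F]$ if and only if it is null.
\end{proposition}

\begin{proof}
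If $X\oplus Y\cong T$ as in the definition, then $[X]=[T]=\iota\,t(T)=0$ by Lemma \ref{cones}(3), Lemma \ref{torsion}(3) and Corollary \ref{iotaF}.

For the converse, call $X$ and $X'$ equivalent if $X\oplus S\cong X'\oplus S'$ for some null $S$ and $S'$. By Lemma \ref{null}, the equivalence classes $\cl X$ form an abelian group $H$ under direct sum, in which null objects represent $0$ and $\cl{X^*}=-\cl X$.

Let $f:X\to X'$ be any map. The cone of $f\oplus0:X\oplus X^*\to X'\oplus X'^*$ is null, and it is isomorphic to $\Cone f\oplus X'^*\oplus\Sigma X^*$. Therefore $\cl{\Cone f}=\cl{X'}-\cl{\Sigma X^*}$. Since $\Cone 1_X$ is negligible, hence null, the case $f=1_X$ shows that $\cl{\Sigma X^*}=\cl X$. So for every $f$,
\begin{equation}\label{eq4}
\cl{\Cone f}=\cl{X'}-\cl X .
\end{equation}

The cones in Lemma \ref{cones}(1) and (2) are negligible, so they represent $0$ in $H$. By \eqref{eq4}, used twice for the first and once for the second, the classes $\cl X$ satisfy (R1) and (R2). They satisfy (R3) because diagonal objects are null. Thus $[X]\mapsto\cl X$ defines a homomorphism $K_0\Om[F]\to H$.

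Now suppose $[X]=0$. Then $\cl X=0$, so there is a null $S$ such that $X\oplus S$ is null. The cone of the inclusion $S\to X\oplus S$ is therefore null. That cone is isomorphic to $X\oplus\Cone1_S$, and $\Cone1_S$ is negligible. Absorbing it into the summand $Y$ of the definition shows that $X$ is null.
\end{proof}

For a functor to the zero category, negligible means acyclic and the condition on torsion is empty. The proposition then specializes to a statement that \cite{Gr16} extracts from the proof of \cite[Lemma 5.4]{Gr12}.

\begin{corollary}\label{special}
A pair $M\in C^2\cM$ has class $0$ in $K_0\Om[\cM\to0]$ if and only if $M\oplus A\cong\topbot L$ for some acyclic $A\in C^2\cM$ and some $L\in B\cM$.
\end{corollary}

\section{Proof of exactness}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The sequence is a complex. We have $\iota F=0$ by Corollary \ref{iotaF}, and $\partial\iota=0$ by definition. Moreover $F\partial[(M,N,u)]=[FM]=[\topbot N]=0$ by (R2) and Corollary \ref{special}. By Lemma \ref{cones}(4), it remains to consider the class of a single object in each of the three kernels.

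\emph{Exactness at $K_1\cN$.} Suppose $\iota[N]=0$. Proposition \ref{criterion} gives
\[
(0,N,0)\oplus Y\cong T=(L,N',u),
\]
with $Y$ negligible and $t(T)\in F(K_1\cM)$. The object $T$ is acyclic, and $[N']=[N]+[Y_\tar]=[N]$. By Lemma \ref{torsion}(1), $[N]=t(T)+F[L]$, which lies in $F(K_1\cM)$.

\emph{Exactness at $K_0\Om[F]$.} Suppose $\partial[X]=0$. Corollary \ref{special} gives an acyclic pair $A$ such that $X\oplus(A,0,0)$ is isomorphic to a balanced object $T$. Since $(A,0,0)$ is negligible, $[X]=[T]=\iota\,t(T)$ by Lemma \ref{torsion}(3).

\emph{Exactness at $K_0\Om[\cM\to0]$.} Suppose $[FM]=0$. Corollary \ref{special}, applied to $\cN$, gives $FM\oplus A\cong\topbot N$ with $A$ acyclic and $N\in B\cN$. The resulting inclusion $u:FM\to\topbot N$ has the acyclic cone $\Cone1_{FM}\oplus A$, up to isomorphism. So $(M,N,u)$ is an object of $B[F]$, and $\partial[(M,N,u)]=[M]$.
\end{proof}

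\end{document}
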